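# The Dilute Magnon Gas on the Fuzzy Sphere: A Proof of $z=2$ Criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The easy-plane mother theory predicts that its fuzzy sphere descendant has a $z=2$ critical point governed by a dilute Bose gas. We derive this prediction from the fermionic Hamiltonian, at fixed couplings and with error bounds. With $N$ orbitals, the lowest $k$-magnon gap at saturation is asymptotic to $\kappa k(k-1)/[N\ln(N/k)]$, where $\kappa$ is the magnon stiffness. This holds uniformly from two magnons up to a small positive density. It shows that the transition is continuous and determines the magnetization curve near saturation. At fixed $k$, every low-lying level converges to a level of the free Schrödinger field, and the leading splitting is that of a contact interaction of strength $8\pi/\ln N$. The results cover the two-pseudopotential model and the untruncated static mediator propagator, and they allow a density channel. We also obtain the saturation field of this larger family in closed form.

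## Introduction

The fuzzy sphere method [1,2] extracts continuum field theories from interacting fermions on the lowest Landau level (LLL). The continuum limit is usually identified by numerical spectroscopy. Dedushenko [3,4] proposed an analytic explanation, in which the fuzzy Hamiltonian and a local effective field theory (EFT) both descend from one mother theory. A new prediction of this framework concerns the easy-plane family. There a Berry term should turn the saturation transition into the $z=2$ critical point of a dilute Bose gas.

For two pseudopotentials $V_0\ge0$, $V_1>0$, Ref. [3] solves the one-magnon sector and proves that saturation occurs at $h_c=V_1(4-6/N)$. It also bounds the lowest $k$-magnon gap at that field:

$$0<\delta_k(N)\le \frac{2h_c\,k(k-1)}{N-1},\qquad k\ge2. \tag{1}$$

Several questions remain. Is the transition continuous? (Equation (1) allows the magnetization to jump at $h_c$.) Do the many-magnon levels reproduce the Schrödinger field and its marginally irrelevant coupling? What happens with higher pseudopotentials or a density channel? (For these, even the saturation analysis is left open in Sec. 4.2 of [4].)

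For elementary bosons the expected answers are well known. The logarithmic equation of state is due to Schick [5]. Its critical scaling was developed in [6,7], and finite volumes were studied in [8]. Lieb and Yngvason [9] proved the energy formula for bosons with a nonnegative pair potential. That theorem does not apply to LLL magnons, which are composite, have a bounded dispersion, and exchange their constituents. LLL bosonization [10] treats them as bosons only approximately.

Here we answer the three questions directly in the fermionic theory. We first explain the idea and locate the saturation field. We then state the gap formula, the equation of state, and the excited spectrum. The Supplemental Material contains the proofs.

## Organizing idea

On the unit sphere, a slow magnon is a particle–hole pair of size $\ell=N^{-1/2}$. In a dilute state this is much smaller than the spacing $k^{-1/2}$. The two scales need different levels of control.

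At the scale $\ell$, we only show that a close encounter costs energy. This follows from the Pauli principle and the holomorphy of LLL wavefunctions. The precise cost is not needed, because in two dimensions it enters only inside a logarithm.

Above $\ell$, we need the exact kinetic coefficient. In the EFT it has two sources, the mediator's own gradient term and the fermion loop. We turn each source into an inequality with a sharp constant. A matching variational state is built from pairs with disjoint supports, so that they cannot exchange constituents.

## The easy-plane family and its saturation field

Take two flavors, $N$ orbitals, and $N$ fermions. We use the measure $dx=N\,d\Omega/4\pi$, with densities normalized by $\int dx\,n^0=N$. Let $\xi=-\nabla^2/(N-1)$, with eigenvalues $\xi_L=L(L+1)/(N-1)$. The Hamiltonian is

$$H=-\frac12\int dx\,\{n^-,U n^+\}+\frac12\int dx\,\delta n^0(w_0-w_1\xi)\,\delta n^0-h_z\int dx\,n^z . \tag{2}$$

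Here $\delta n^0=n^0-1$, and $U$ is any rotationally invariant kernel with real eigenvalues $U_L$, $L<N$. Define

$$\alpha=U_0+w_0-2w_1,\qquad \beta_L=U_0-U_L,\qquad p_L=\prod_{j=1}^L\frac{N-j}{N+j}.$$

Let $E_F$ be the energy of the polarized state $|F\rangle$. In the sector with $k$ flips,

$$H-E_F=H_c+2(h_z-h_c)k,\qquad H_c=\alpha K+G_\beta+w_1Q . \tag{3}$$

The operators $K$ and $Q$ are nonnegative, $G_\beta=\int dx\,n^-\beta\, n^+$, and

$$\boxed{h_c=\frac1{2N}\sum_{L=0}^{N-1}(2L+1)\,p_L\,(U_0-U_L).} \tag{4}$$

The one-magnon eigenvalues of $H_c$ are

$$\varepsilon_L=\alpha(1-p_L)+\beta_Lp_L+w_1(1-p_L-\xi_Lp_L). \tag{5}$$

If $\alpha,w_1,\beta_L\ge0$, then $H_c\ge0$ and $\varepsilon_0=0$. Thus (4) is the exact saturation field for every $N\ge2$, and no multimagnon state preempts it. This extends the positivity argument of [3]. The conclusion survives adding any positive semidefinite density kernel, since such a term annihilates both $|F\rangle$ and the uniform magnon.

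For the critical behavior we assume that, with constants $c_0,A>0$ independent of $N$,

$$c_0\le\alpha,\gamma\le c_0^{-1},\qquad 0\le w_1\le c_0^{-1},\qquad \frac{\gamma\,\xi_L}{1+A\xi_L}\le\beta_L\le\gamma\,\xi_L . \tag{6}$$

Then $\varepsilon_L=\kappa\xi_L+O(\xi_L^2)$, with stiffness

$$\kappa=\alpha+\gamma .$$

No coupling is required to be small. The two ends of the last condition in (6) are the main examples.

*The model of [3].* Here $w_0=w_1=0$ and $\beta_L=\gamma\xi_L$, with

$$\alpha=\frac{2(2N-1)V_0+2(2N-3)V_1}{N},\qquad \gamma=\frac{4(2N-3)V_1}{N}.$$

Condition (6) holds at large $N$ whenever $V_1>0$ and $V_0>-V_1$. We recover $h_c=\gamma/2$ and $\kappa\to4(V_0+3V_1)$.

*The untruncated mediator.* The static propagator $(r_\Phi-\kappa_\Phi\vec\nabla^2)^{-1}$ gives $U_L=U_0/(1+A\xi_L)$, with no cutoff on the pseudopotentials. Here $\gamma=AU_0$.

## Universal gaps and the equation of state

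Let $\delta_k(N)$ be the lowest eigenvalue of $H_c$ with $k$ magnons. Our main result is the following. Under (6), there is a constant $C=C(c_0,A)$ such that, uniformly for $2\le k\le N/C$,

$$\boxed{\delta_k(N)=\frac{\kappa\,k(k-1)}{N\Lambda}\Big[1+O(\Lambda^{-1/5})\Big],\qquad \Lambda=\ln\frac Nk .} \tag{7}$$

The upper bound in (1) is therefore too large by a logarithm. The coefficient depends on the interaction only through the one-magnon stiffness.

Since (7) allows $k\propto N$, it controls the thermodynamic limit. Fix a small $\Delta>0$ and set $h_z=h_c-\kappa\Delta$. For all sufficiently large $N$, the ground state energy $E_0$ and every minimizing magnon number satisfy

$$\boxed{\begin{aligned}\frac kN&=\Delta\,|\ln\Delta|\,\Big[1+O(|\ln\Delta|^{-1/10})\Big],\\ \frac{E_0-E_F}{N}&=-\kappa\,\Delta^2|\ln\Delta|\,\Big[1+O(|\ln\Delta|^{-1/5})\Big].\end{aligned}} \tag{8}$$

The magnetization $1-2k/N$ is thus continuous at $h_c$. Its singularity is that of the $z=2$ Bose gas at its upper critical dimension [6,7], including the logarithm and its coefficient.

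## The Schrödinger spectrum

In the $k$-particle sector, the free Schrödinger field has the Hamiltonian $\mathcal L=-\sum_i\nabla_i^2$, acting on symmetric functions on $(S^2)^k$. Fix $k\ge2$ and an eigenvalue $\lambda$ of $\mathcal L$, of multiplicity $m$. Let $v_1\le\dots\le v_m$ be the eigenvalues of the quadratic form $\sum_{i<l}\delta(\Omega_i,\Omega_l)$ on that eigenspace.

Under (6) and for large $N$, exactly $m$ levels $E_1\le\dots\le E_m$ of $H_c$ satisfy $|NE/\kappa-\lambda|<1$. They obey

$$\boxed{\frac{NE_q}{\kappa}=\lambda+\frac{8\pi}{\ln N}\,v_q+O\!\left(\frac{\ln\ln N}{\ln^2N}\right),\qquad q=1,\dots,m.} \tag{9}$$

These clusters exhaust the spectrum in any bounded window of $NE/\kappa$. At fixed magnetic field $N$ is proportional to the squared radius, so (9) gives $z=2$ for every level. The matrix elements of the modes of $n^+$ between these levels approach those of a canonical boson field.

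For two magnons, the lowest levels are:

| $(L_1,L_2)$ | total spin | $NE/\kappa$ through order $1/\ln N$ |
|---|---|---|
| $(0,0)$ | 0 | $2/\ln N$ |
| $(1,0)$ | 1 | $2+4/\ln N$ |
| $(1,1)$ | 2 | $4+12/(5\ln N)$ |
| $(1,1)$ | 0 | $4+6/\ln N$ |

## Outlook

For the easy-plane family, the fixed point predicted by the mother theory and the leading flow toward it now follow from the fuzzy Hamiltonian. Truncating the mediator propagator changes $h_c$ and $\kappa$, but leaves (7)–(9) unchanged.

We have worked with an instantaneous interaction on the LLL, so retardation and higher Landau levels are not covered. The errors decay logarithmically, and we do not expect the formulas to be accurate at the sizes reached by exact diagonalization. Such a comparison would need the nonuniversal constant inside the logarithm. Finally, (8) does not prove long-range order for $|h_z|<h_c$, which requires a separate argument.

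## References

1. W. Zhu, C. Han, E. Huffman, J. S. Hofmann, and Y.-C. He, Phys. Rev. X **13**, 021009 (2023).
2. Y.-C. He and W. Zhu, *A Fuzzy Sphere Journey in Critical Phenomena*, arXiv:2607.01310.
3. M. Dedushenko, *The Effective Field Theory Origin of the Fuzzy Sphere Method*, arXiv:2610.38702.
4. M. Dedushenko, *Survey of Mother Theories, I: Bosonic Fuzzy Sphere CFTs*, arXiv:2611.38286.
5. M. Schick, Phys. Rev. A **3**, 1067 (1971).
6. D. S. Fisher and P. C. Hohenberg, Phys. Rev. B **37**, 4936 (1988).
7. S. Sachdev, T. Senthil, and R. Shankar, Phys. Rev. B **50**, 258 (1994).
8. S. R. Beane, arXiv:1002.3815; A. Tononi, arXiv:2201.06572.
9. E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001), arXiv:math-ph/0002014.
10. R. L. Doretto, A. O. Caldeira, and S. M. Girvin, *Lowest Landau Level Bosonization*, arXiv:cond-mat/0402292.
11. F. A. Berezin, Commun. Math. Phys. **40**, 153 (1975).
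12. F. J. Dyson, Phys. Rev. **106**, 20 (1957).
13. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
14. F. J. Dyson, Phys. Rev. **102**, 1217 (1956).
15. S. Ozawa, Duke Math. J. **48**, 767 (1981).

---

# Supplemental Material

## S1. Scope and conventions

We derive (3)–(5) in Sec. S2, the two halves of (7) in Secs. S3 and S4, Eq. (8) in Sec. S5, and Eq. (9) in Sec. S6. Positive constants $C,c$ depend only on $c_0$ and $A$ unless stated otherwise. We write $2s=N-1$ and

$$\ell=N^{-1/2},\qquad r_0=\ell\Lambda,\qquad \eta=\Lambda^{-1/5},\qquad \mathcal B=\frac{k(k-1)}{N\Lambda}.$$

Estimates involving $\Lambda$ assume that it is sufficiently large. The cap of geodesic radius $R$ about $y$ is $B(y,R)$.

Let $|x,j\rangle$ be the normalized orbital with angular momentum $s-j$ along $x$. The coherent state is $|x\rangle=|x,0\rangle$, and $\Pi_x=|x\rangle\langle x|$. We have $\int dx\,|x,j\rangle\langle x,j|=1$. For points at distance $r$,

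$$|\langle y|x\rangle|=\cos^{2s}\tfrac r2,\qquad |\langle y|x,1\rangle|=\sqrt{2s}\,\sin\tfrac r2\,\cos^{2s-1}\tfrac r2 . \tag{S1}$$

Kernels act with respect to $dx$. The Berezin kernel $p(x,y)=|\langle x|y\rangle|^2$ has eigenvalues $p_L$ [11], which vanish for $L\ge N$. Applying rotation generators gives, in an orthonormal frame at $x$,

$$\begin{gathered}\partial_1\Pi=\tfrac{\sqrt{2s}}2\big(|1\rangle\langle0|+|0\rangle\langle1|\big),\qquad \partial_2\Pi=\tfrac{i\sqrt{2s}}2\big(|1\rangle\langle0|-|0\rangle\langle1|\big),\\ \nabla^2\Pi=2s\big(|1\rangle\langle1|-|0\rangle\langle0|\big).\end{gathered} \tag{S2}$$

A *particle* is a $\downarrow$ fermion, and a *hole* is a missing $\uparrow$ fermion. The operators $e_j(x)$ and $d_j(x)$ annihilate a particle and a hole in $|x,j\rangle$. Their occupation numbers are $n_j$ and $\bar n_j$. Then

$$b(x)\equiv n^+(x)=d_0e_0,\qquad \delta n^0=n_0-\bar n_0,\qquad \int dx\,n_j=\int dx\,\bar n_j=k .$$

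## S2. Normal form of the Hamiltonian

Define

$$\begin{aligned}K&=k-\int b^\dagger b=\int n_0(1-\bar n_0)=\int\bar n_0(1-n_0),\\ G&=\int b^\dagger\xi b=\frac12\int(\bar n_0n_1+n_0\bar n_1),\\ P&=\frac12\int(n_0n_1+\bar n_0\bar n_1),\qquad Q=K+P-G.\end{aligned} \tag{S3}$$

The second expression for $G$ follows from (S2). At a given $x$ the occupation numbers commute, and $\bar n_0n_1\le\bar n_0(1-n_0)+n_0n_1$. Adding the same inequality with particles and holes exchanged proves $Q\ge0$.

By (S2), the density channel in (2) equals

$$w_0K+w_1(P-G-K)=(w_0-2w_1)K+w_1Q.$$

For the exchange channel, use $[b(y),b^\dagger(x)]=c_\uparrow^\dagger\Pi_y\Pi_xc_\uparrow-c_\downarrow^\dagger\Pi_x\Pi_yc_\downarrow$. Schur's lemma and a trace give

$$\iint U(x,y)\,\Pi_y\Pi_x=\bar U\cdot 1,\qquad \bar U=\frac1N\sum_L(2L+1)U_Lp_L.$$

Consequently

$$-\frac12\int\{b^\dagger,Ub\}=-U_0(k-K)+G_\beta-\frac{\bar U}2(N-2k).$$

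This proves (3) with $2h_c=U_0-\bar U$. Since $\sum_L(2L+1)p_L=\int dx\,p(x,x)=N$, we obtain (4). On a single magnon of spin $L$, we have $P=0$ and $\int b^\dagger Mb=M_Lp_L$ for any invariant kernel $M$. This gives (5).

## S3. Lower bound on the gaps

### S3.1 The amplitude of one particle

Let $\Psi$ be a normalized state with $k\ge2$ magnons. For $X=(x_2,\dots,x_k)$, set

$$e(X)=e_0(x_2)\cdots e_0(x_k),\qquad dX=\frac{dx_2\cdots dx_k}{(k-1)!}.$$

Let $t(x;X)$ be the distance from $x$ to the nearest point of $X$. On states with $k-1$ particles,

$$\int dX\,e(X)^\dagger e(X)=1,\qquad \int_{t>r}dX\,e(X)^\dagger e(X)=\prod_j\tau_j(r)^{\,n_j(x)}. \tag{S4}$$

Indeed, the second operator is the $(k-1)$-fold tensor power of $\int_{y\notin B(x,r)}dy\,\Pi_y$. By axial symmetry the latter is diagonal in $|x,j\rangle$, with eigenvalues $\tau_j(r)\in[0,1]$. Equation (S1) gives

$$\tau_0(r)=\cos^{2N}\tfrac r2\le e^{-Nr^2/4},\qquad 1-\tau_1(\ell)\ge c. \tag{S5}$$

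Define $\psi(x;X)=\|e(X)e_0(x)\Psi\|$. Then $\psi^2\,dx\,dX/k$ is a symmetric probability distribution of $k$ points. In particular, $\int_{t<R}\psi^2$ is the expected number of points with a neighbor within $R$.

We compare $\psi$ with an auxiliary function $\phi(x;X)\ge0$, Lipschitz in $x$, using

$$D(\phi)=\int|\nabla_x\phi|^2,\qquad D_{\rm out}(\phi)=\int_{t>r_0}|\nabla_x\phi|^2,\qquad \mathcal E(\phi)=D(\phi)+N\int(\phi-\psi)^2 .$$

These integrals are over $dx\,dX$. The next two subsections hold for any such $\phi$.

### S3.2 Pauli repulsion

Fix $X$ and a point $y\in X$. Let $\mathcal E_y(R)$ be the integrand of $\mathcal E$, integrated over $x\in B(y,R)$ only. We claim that

$$N\int_{B(y,\ell)}dx\,(\psi^2+\phi^2)\le C\,\mathcal E_y(\ell). \tag{S6}$$

The cap has $dx$-measure of order one. Let $\bar\phi$ be the mean of $\phi$ on it. Let $M$ and $\sigma$ be the root mean squares of $\psi$ and $\psi-\bar\phi$. The Poincaré inequality gives $N\sigma^2\le C\mathcal E_y(\ell)$.

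In a stereographic coordinate $\zeta$ centered at $y$, the function $\psi$ is $(1+|\zeta|^2)^{-s}$ times the norm of a holomorphic vector. The prefactor is bounded above and below on the cap. The vector vanishes at $\zeta=0$, because $e(X)e_0(y)=0$. Cauchy's estimate therefore gives $\psi\le M/2$ on $B(y,c\ell)$ for a small absolute constant $c$.

Averaging over this smaller cap yields $\bar\phi\le M/2+C\sigma$. Since also $M\le\bar\phi+\sigma$, we get $M\le C\sigma$. Together with $N\int_{B(y,\ell)}(\phi-\psi)^2\le\mathcal E_y(\ell)$, this proves (S6).

Next let $m_y(r)$ be the root mean square of $\phi$ on the circle of radius $r$ about $y$. For $r<r'$, the Cauchy–Schwarz inequality in the radial variable gives

$$N\,|m_y(r')-m_y(r)|^2\le2\ln\frac{\tan(r'/2)}{\tan(r/2)}\int_{B(y,r')\setminus B(y,r)}dx\,|\nabla\phi|^2 . \tag{S7}$$

By (S6), some radius in $[\ell/2,\ell]$ has $Nm_y^2\le C\mathcal E_y(\ell)$. Hence

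$$Nm_y(r)^2\le C\ln(2R/\ell)\,\mathcal E_y(R),\qquad \ell\le r\le R\le2. \tag{S8}$$

Integrate over $r$, add (S6), and replace $\phi$ by $\psi$. The result is $\int_{B(y,R)}\psi^2\le CR^2\ln(2R/\ell)\,\mathcal E_y(R)$.

Now choose a maximal $R$-separated subset of $X$. The caps of radius $2R$ about its points cover $\{t<R\}$ with bounded overlap. Summing over them and integrating over $X$ gives

$$\int_{t<R}\psi^2\le CR^2\ln(4R/\ell)\,\mathcal E(\phi),\qquad \ell\le R\le1. \tag{S9}$$

### S3.3 The coefficient of the logarithm

For any fixed $C_1$, with $C$ allowed to depend on $C_1$, we prove

$$\boxed{\mathcal E(\phi)\le\frac{C_1k^2}{\Lambda}\quad\Longrightarrow\quad D_{\rm out}(\phi)\ge(1-C\eta)\,\frac{k(k-1)}{\Lambda}.} \tag{S10}$$

As in Dyson [12] and Lieb and Yngvason [9], we first trade kinetic energy for a soft potential. We then estimate that potential by heat smoothing and Onsager's positivity argument [13].

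Set $R^2=\eta/k$. Let $w(x,y)$ be the convolution square of the normalized indicator of a cap of radius $R/2$. It is a radial probability density of range $R$, bounded by $C/(NR^2)$, with eigenvalues in $[0,1]$. Let $X'$ consist of the points of $X$ with no other point of $X$ within $2R$, and put

$$V(x;X)=N\sum_{y\in X'}w(x,y).$$

The caps $B(y,R)$ with $y\in X'$ are disjoint, so $0\le V\le C/R^2$. On each of them, $t$ is the distance to its center.

For $r_0\le r<r'\le R$, the factor multiplying the integral in (S7) is at most $\ln(4R^2/r_0^2)\le\Lambda$. Use (S8) up to radius $r_0$ and (S7) beyond it. For $\ell\le r\le R$ this gives

$$Nm_y(r)^2\le(1+\eta)\Lambda\int_{B(y,R)\setminus B(y,r_0)}|\nabla\phi|^2+\frac{C\ln\Lambda}{\eta}\,\mathcal E_y(R).$$

Average with $w$, using (S6) for $r<\ell$. Then sum over $y\in X'$ and integrate over $X$:

$$\int V\phi^2\le(1+\eta)\Lambda\,D_{\rm out}(\phi)+C\eta k^2 . \tag{S11}$$

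To bound the left side from below, let $T=e^{\tau\nabla_x^2}$ with $\tau=1/(\eta k)$. The heat kernel has mean displacement at most $C\sqrt\tau$. Integration along geodesics thus gives $\|f-Tf\|_{L^1}\le C\sqrt\tau\,\|\nabla f\|_{L^1}$. Also $\|\phi\|\le\sqrt k+\sqrt{\mathcal E/N}\le2\sqrt k$. Applying these facts to $f=\phi^2$, and then replacing $\phi^2$ by $\psi^2$, we find

$$\Big|\int V\phi^2-\int(TV)\,\psi^2\Big|\le\frac{C}{R^2}\,(\sqrt\tau+\ell)\sqrt{k\,\mathcal E(\phi)}\le C\eta k^2 . \tag{S12}$$

The kernel $W=N\,Tw$ is pointwise nonnegative. Moreover $W-1$ is positive semidefinite, with diagonal at most $\sum_{L\ge1}(2L+1)e^{-\tau L(L+1)}\le C/\tau$.

Given $k$ points, let $S$ consist of those with no neighbor within $2R$. Then

$$\sum_{x\ne y\in S}W(x,y)\ge|S|(|S|-1)-\frac{Ck}\tau\ge k(k-1)-2k\,(k-|S|)-C\eta k^2 .$$

The expectation of the left side is at most $\int(TV)\psi^2$, because deleting one point leaves the other points of $S$ isolated. By (S9), the expectation of $k-|S|$ is at most $CR^2\Lambda\mathcal E\le C\eta k$. Hence

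$$\int(TV)\psi^2\ge k(k-1)-C\eta k^2.$$

Combining this with (S11), (S12), and $k^2\le2k(k-1)$ proves (S10).

### S3.4 The two sources of stiffness

We apply these estimates to two functions,

$$\phi_0=\|e(X)\,b(x)\Psi\|,\qquad \phi_1=\|e(X)\,\varphi(x)\Psi\|,\qquad \varphi=(1+A\xi)^{-1}b .$$

For the untruncated propagator, $\varphi$ is proportional to the mediator field sourced by $n^+$. Since $0\le\phi_0\le\psi$, Eq. (S4) gives

$$\int(\psi-\phi_0)^2\le\int(\psi^2-\phi_0^2)=\langle K\rangle,\qquad D(\phi_0)\le2s\langle G\rangle. \tag{S13}$$

*The mediator gradient.* Use (6) and the identity

$$\frac{\xi}{1+A\xi}=\frac{\xi}{(1+A\xi)^2}+\frac1A\Big(1-\frac1{1+A\xi}\Big)^2.$$

Taking norms of vectors can only decrease gradients and differences. Therefore

$$\frac{D(\phi_1)}{2s}+\frac1A\int(\phi_1-\phi_0)^2\le\frac{\langle G_\beta\rangle}{\gamma}. \tag{S14}$$

With (S13), this gives $\mathcal E(\phi_1)\le CN\langle H_c\rangle$. Equations (S4), (S5), and (S9) now imply

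$$c\int dx\,\langle n_0n_1\rangle\le\int_{t<\ell}\psi^2\le C\langle H_c\rangle.$$

The same argument applies with particles and holes exchanged. Since $G\le K+P$, we conclude that

$$K+P+G\le CH_c,\qquad \mathcal E(\phi_0)+\mathcal E(\phi_1)\le CN\langle H_c\rangle. \tag{S15}$$

*The fermion loop.* Let $v=e(X)d_0e_0\Psi$, so that $\nabla\phi_0=\operatorname{Re}\langle v,\nabla v\rangle/\|v\|$ wherever $v\neq0$. Since $v=(1-\bar n_0)v$, we may insert this projector in front of $\nabla v$. Equation (S2) then gives

$$|\nabla\phi_0|^2\le s\,\|e(X)d_0e_1\Psi\|^2+s\,\|e(X)(1-\bar n_0)d_1e_0\Psi\|^2 .$$

The second squared norm integrates to $\int\langle n_0(1-\bar n_0)\bar n_1\rangle\le\langle K\rangle$. By (S4), the integral of the first over $t>r_0$ is at most

$$\int dx\,\big\langle\bar n_0n_1\big[1-n_0+\tau_0(r_0)n_0\big]\big\rangle\le\langle K\rangle+2e^{-\Lambda^2/4}\langle G\rangle.$$

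We have obtained

$$\boxed{\frac{D_{\rm out}(\phi_0)}{2s}\le\langle K\rangle+e^{-\Lambda^2/4}\langle G\rangle.} \tag{S16}$$

Now take $\Psi$ to be a lowest $k$-magnon state. If $\delta_k\ge\kappa\mathcal B$, the lower bound already holds. Otherwise (S15) lets us apply (S10) to both $\phi_0$ and $\phi_1$. Equations (S14)–(S16) give

$$\delta_k\ge\alpha\langle K\rangle+\langle G_\beta\rangle\ge\frac{\alpha D_{\rm out}(\phi_0)+\gamma D_{\rm out}(\phi_1)}{2s}-Ce^{-\Lambda^2/4}\delta_k\ge(1-C\eta)\,\kappa\mathcal B .$$

This is the lower bound in (7).

We also need a rough bound at all densities. By an area count, at most $4\pi^2/R^2$ points can lack a neighbor within $R$. Choose $R^2=8\pi^2/k$ in (S9), so that its left side is at least $k/2$. Then (S15) gives

$$\delta_k(N)\ge\frac{c\,k^2}{N\,[1+\ln(N/k)]},\qquad 80\le k\le N. \tag{S17}$$

## S4. Upper bound on the gaps

We first construct a $k$-magnon state with

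$$\langle K+P\rangle\le\Big(1+\frac{C\ln\Lambda}{\Lambda}\Big)\mathcal B. \tag{S18}$$

The errors must be controlled per magnon, since $k$ may be proportional to $N$.

### S4.1 A hard-core wavefunction

We start from the usual logarithmic trial function [9], in product form. Put $\varrho^2=1/(k\Lambda)$ and $\Lambda'=2\ln(\varrho/5r_0)=\Lambda-O(\ln\Lambda)$. Let $\omega(r)=2\ln(r/5r_0)/\Lambda'$ between $5r_0$ and $\varrho$, with value 0 below and 1 above. Set $g=\prod_{i<l}\omega(r_{il})$.

Let $Z_m$ be the integral of $g^2$ for $m\le k$ points, with measure $d\Omega/4\pi$. Excluding $m-1$ caps of radius $\varrho$ gives $Z_m\ge(1-\frac1{4\Lambda})Z_{m-1}$. In the same measure, $\int\omega'^2\le1/\Lambda'$ and $\int\omega'\le\varrho/\Lambda'$.

Expand $|\nabla_ig|^2$. In each term, bound by 1 all undifferentiated factors that involve the one or two partners of $i$. This gives

$$\frac{\langle g,\mathcal Lg\rangle}{\langle g,g\rangle}\le\frac{k(k-1)}{\Lambda'}\frac{Z_{k-1}}{Z_k}+\frac{k^3\varrho^2}{\Lambda'^2}\frac{Z_{k-2}}{Z_k}\le\Big(1+\frac{C\ln\Lambda}\Lambda\Big)N\mathcal B. \tag{S19}$$

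### S4.2 Pairs with disjoint supports

Temporarily enlarge the one-particle space to all square-integrable monopole wavefunctions, and the one-hole space to its conjugate. Restrict the wavefunctions $|x,0\rangle$ and $|x,1\rangle$ to $B(x,r_0)$. Denote the resulting operators by $\tilde e_j,\tilde d_j$, and set $\tilde b=\tilde d_0\tilde e_0$.

By (S1) and the Schur test, the discarded tails define integral operators of norm at most $\epsilon=e^{-\Lambda^2/10}$. Thus, on a normalized state $\Xi$ with at most $k$ particles and $k$ holes,

$$\int dx\,\|(e_j-\tilde e_j)\Xi\|^2\le\epsilon^2k,$$

and likewise for $d_j$. All these operators anticommute and have norm at most one. For a product $O$ of two of them, it follows that

$$\int dx\,\|(O-\tilde O)\Xi\|^2\le4\epsilon^2k. \tag{S20}$$

The kernel $q(x,y)=\langle F|\tilde b(x)\tilde b^\dagger(y)|F\rangle$ is rotationally invariant and positive semidefinite. Equation (S20) with $k=1$ gives $\|q-p\|\le5\epsilon$. The operator $\hat q=q+5\epsilon$ therefore satisfies $\hat q_L\ge\max(p_L,5\epsilon)$.

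If $L(L+1)\ge N\Lambda^2$, use $\hat q_L\ge5\epsilon$. Otherwise use $-\ln p_L\le L(L+1)/(N-L)$. In both cases,

$$-\ln\hat q_L\le\Big(1+\frac C\Lambda\Big)\frac{L(L+1)}N . \tag{S21}$$

To realize $\hat q$ as an overlap, add an auxiliary canonical boson $a(x)$ and define

$$\tilde\Psi=\int dx_1\cdots dx_k\;g\,\prod_{i=1}^k\big[\tilde b^\dagger(x_i)+\sqrt{5\epsilon}\,a^\dagger(x_i)\big]|F\rangle .$$

On the support of $g$, the points are at least $5r_0$ apart. Any truncated orbital therefore overlaps at most one of the pairs, and all exchange contractions vanish. We obtain exactly

$$\|\tilde\Psi\|^2=k!\,\langle g,\hat q^{\otimes k}g\rangle,\qquad \int dx\,\|\tilde b(x)\tilde\Psi\|^2=k!\sum_i\Big\langle g,\hat q^{\otimes k}\frac{q_i^2}{\hat q_i}\,g\Big\rangle .$$

Let $Y=-\sum_i\ln\hat q_i$. Since $1-q^2/\hat q\le1-\hat q+10\epsilon\le-\ln\hat q+10\epsilon$, the normalized state satisfies

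$$k-\int\langle\tilde b^\dagger\tilde b\rangle\le\frac{\langle g,Ye^{-Y}g\rangle}{\langle g,e^{-Y}g\rangle}+10\epsilon k\le\frac{\langle g,Yg\rangle}{\langle g,g\rangle}+10\epsilon k .$$

The last step holds because $Y$ and $e^{-Y}$ have nonpositive covariance in the spectral measure of $g$.

Finally, $\epsilon k/\mathcal B\le2\Lambda e^{\Lambda-\Lambda^2/10}$. Equations (S19)–(S21) thus give

$$\Big\langle k-\int b^\dagger b\Big\rangle\le\Big(1+\frac{C\ln\Lambda}\Lambda\Big)\mathcal B,\qquad \langle P\rangle\le4\epsilon^2k. \tag{S22}$$

For the second bound we used $\tilde e_0\tilde e_1\tilde\Psi=\tilde d_0\tilde d_1\tilde\Psi=0$.

### S4.3 Returning to the LLL

Trace out the auxiliary boson and all modes outside the LLL. Then measure the remaining numbers $k_e,k_h\le k$ of particles and holes. This leaves (S22) unchanged. Since $\int b^\dagger b\le\min(k_e,k_h)$, the expected number $2k-k_e-k_h$ of missing constituents is at most $C\mathcal B$.

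Restore them one at a time with the trace-preserving map

$$\Gamma\mapsto\frac1{N-k_e}\sum_me_m^\dagger\,\Gamma\,e_m ,$$

and its analog for holes. The sum runs over any orthonormal basis of the LLL, and the map does not depend on that choice. In the basis $|x,j\rangle$, it fills a uniformly chosen empty orbital.

The map cannot decrease $\langle n_0\bar n_0\rangle$. It increases $\langle n_0n_1\rangle$ by at most $\langle n_0+n_1\rangle/(N-k)$, so each step raises $\langle P\rangle$ by at most $k/(N-k)$. The total increase is at most $Ce^{-\Lambda}\mathcal B$. We end with a mixed $k$-magnon LLL state obeying (S18).

Now let $\Psi$ minimize $K+P$ in this sector. It obeys (S18), and $\langle G\rangle\le\langle K+P\rangle$. By (S13), the hypothesis of (S10) holds for $\phi_0$. Hence $\langle G\rangle\ge(1-C\eta)\mathcal B$, which forces $\langle Q\rangle\le C\eta\mathcal B$. Using $G_\beta\le\gamma G$,

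$$\delta_k\le\kappa\langle K+P\rangle+w_1\langle Q\rangle\le(1+C\eta)\,\kappa\mathcal B.$$

This completes the proof of (7).

## S5. Equation of state

Put $\nu=k/N$ and $l=|\ln\Delta|$. Take $N$ large at fixed small $\Delta$. By (3), the ground state minimizes

$$\mathsf e(\nu)=\frac{\delta_k}{\kappa N}-2\Delta\nu.$$

For $\nu$ within $1/N$ of $\Delta l$, Eq. (7) gives $\mathsf e\le-\Delta^2l/2$. Since $\delta_k\ge0$, every minimizer has $\nu\ge\Delta l/4$. By (S17), it also satisfies $c\nu/(1+|\ln\nu|)\le2\Delta$, and hence $\nu\le C\Delta l$.

In this window $\Lambda=l+O(\ln l)$, so (7) becomes

$$\mathsf e(\nu)=-\Delta^2l+\frac{(\nu-\Delta l)^2}{l}+O(\Delta^2l^{4/5}).$$

The minimum is $-\Delta^2l+O(\Delta^2l^{4/5})$, and every minimizer obeys $|\nu-\Delta l|\le C\Delta l^{9/10}$. This is (8).

## S6. Excited levels at fixed magnon number

In this section constants may also depend on $k$ and $\lambda$. Set

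$$\hat H=\frac{NH_c}{\kappa},\qquad \|\Psi\|_*^2=\langle\Psi,(1+\hat H)\Psi\rangle,\qquad r_*=\ell\ln^2N,\qquad \Lambda_*=\ln r_*^{-2}=\ln N-4\ln\ln N.$$

A configuration is *separated* if all $r_{il}\ge r_*$. A quantity is *negligible* if it is smaller than every power of $1/N$. The overlaps (S1) are negligible at distances of at least $r_*/2$.

### S6.1 The map to bosons

In the spirit of Dyson's ideal spin waves [14], define for symmetric $g$

$$\Theta g=\frac1{\sqrt{k!}}\int dx_1\cdots dx_k\;g\;b^\dagger(x_1)\cdots b^\dagger(x_k)|F\rangle.$$

Repeated use of $\int b^\dagger b\le N_\downarrow$ shows that $\|\Theta\|\le1$. We identify $L^2(dx)$ with $L^2(d\Omega)$ by a constant rescaling. For $f=\Theta^\dagger\Psi$ we have

$$\begin{gathered}\|f\|_{H^1}\le C\|\Psi\|_*,\qquad \int_{r_{12}<4r_*}|f|^2\le Cr_*^2\ln\Lambda_*\,\|\Psi\|_*^2,\\ 0\le\|\Psi\|^2-\|f\|^2\le\frac{C\ln^5N}{N}\|\Psi\|_*^2 .\end{gathered} \tag{S23}$$

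The first bound follows from $\langle f,\mathcal Lf\rangle\le2s\langle G\rangle$ and (S15). The second follows from $|f|^2\le\psi^2/k!$, (S9), and (S15).

For the third, put $\Xi=e_0(x_1)\cdots e_0(x_k)\Psi$. Then $k!\|\Psi\|^2=\int\|\Xi\|^2$ and $k!|f|^2=\|d_0(x_1)\cdots d_0(x_k)\Xi\|^2$. On separated configurations the $k$ coherent states are orthonormal up to negligible errors. Up to such errors,

$$\|\Xi\|^2-k!|f|^2\le\sum_i\langle\Xi,(1-\bar n_0(x_i))\Xi\rangle.$$

The right side integrates to at most $k!\langle K\rangle$. The other configurations are controlled by (S9) with $R=r_*$.

Next suppose that $g$ is supported on separated configurations. Then, up to negligible multiples of $\|g\|$,

$$\Theta^\dagger\Theta g=p^{\otimes k}g,\qquad \hat H\,\Theta g=\Theta\sum_i\hat\varepsilon_i\,g . \tag{S24}$$

Here $\hat\varepsilon$ has eigenvalues $N\varepsilon_L/\kappa$, with $p_L=0$ in (5) for $L\ge N$.

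To see this, act with $b(x)$ on a product of pairs. Contracting both fermions with pair $i$ gives $p(x,x_i)$. Every other contraction contains overlaps of $x$ with two different points, and one of these overlaps is negligible. The same applies to $e_0e_1$ and $d_0d_1$, so $P\Theta g$ is negligible. Now write

$$H_c=(\alpha+w_1)k-\int b^\dagger(\alpha+w_1-\beta+w_1\xi)\,b+w_1P.$$

Only harmonics with $L<N$ occur, so all kernels and integration volumes are polynomially bounded in $N$. This proves (S24).

Equations (5) and (6) also give, for all $L$,

$$|\hat\varepsilon_L-L(L+1)|\le C\ell\,[L(L+1)]^{3/2},\qquad |\hat\varepsilon_L|\le CL(L+1),\qquad 0\le1-p_L\le C\xi_L. \tag{S25}$$

### S6.2 Approximate eigenstates

We use a logarithmic cutoff, as in the spectral theory of domains with small holes [15]. Choose a smooth nondecreasing $\chi$ with $\chi(t)=0$ for $t\le0$ and $\chi(t)=t$ for $t\ge1$. Define

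$$j(r)=\frac1{\Lambda_*}\,\chi\Big(\ln\frac{\sin^2(r/2)}{r_*^2}\Big),\qquad J=\prod_{i<l}j(r_{il}).$$

Then $0\le J\le1$, and $J$ is supported on separated configurations. For $r\ge4r_*$ we have $j'=\cot(r/2)/\Lambda_*$ and $\nabla^2j=-1/\Lambda_*$. For smaller $r$, these derivatives are bounded by $C/(\Lambda_*r_*)$ and $C/(\Lambda_*r_*^2)$.

Let $\mathcal Lu=\lambda u$ with $u$ symmetric and normalized, and set $g=Ju$. On the support of $g$,

$$|(\mathcal L-\lambda)g|\le\frac C{\Lambda_*}\sum_{i\ne l}\Big(\frac{\mathbf 1_{r_{il}<4r_*}}{r_*^2}+\frac1{r_{il}}\Big)+\frac C{\Lambda_*^2}\sum_{i,l,m\ \rm distinct}\frac1{r_{il}\,r_{im}} .$$

In particular, $\|\mathcal Lg\|\le C/(\Lambda_*r_*)$. Pair the three kinds of terms with $f=\Theta^\dagger\Psi$:

- The first contributes at most $C\Lambda_*^{-1}\sqrt{\ln\Lambda_*}\,\|\Psi\|_*$, by Cauchy–Schwarz and (S23).
- The second contributes at most $C\Lambda_*^{-1}\|\Psi\|_*$, because $1/r\in L^{4/3}(S^2)$ and $H^1(S^2)\subset L^4(S^2)$.
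- The third has $L^2$ norm at most $C/\Lambda_*$ on separated configurations.

By (S25), replacing $\mathcal L$ with $\sum_i\hat\varepsilon_i$ costs at most $C\ell\|\mathcal Lg\|\,\|f\|_{H^1}\le C\Lambda_*^{-3}\|\Psi\|_*$. Hence, for every $\Psi$,

$$\boxed{|\langle\Psi,(\hat H-\lambda)\,\Theta Ju\rangle|\le\frac{C\sqrt{\ln\Lambda_*}}{\Lambda_*}\,\|\Psi\|_* .} \tag{S26}$$

We next compute the norm and energy. We have $0\le1-j^2\le C(1+|\ln r|)/\Lambda_*$, and direct integration gives

$$\int d\Omega\,j'^2=\frac{4\pi}{\Lambda_*}+O(\Lambda_*^{-2}),\qquad \int d\Omega\,r\,j'^2=O(\Lambda_*^{-2}),\qquad \int d\Omega\,|j'|=O(\Lambda_*^{-1}).$$

Integration by parts gives $\langle g,(\mathcal L-\lambda)g\rangle=\int|\nabla J|^2|u|^2$. In this integral, cross terms between different pairs are $O(\Lambda_*^{-2})$. In a diagonal term, we may replace the other factors $j^2$ by 1 and evaluate $u$ at $x_i=x_l$, with the same error. Each pair occurs twice. Using (S24) and (S25) once more,

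$$\begin{aligned}\|\Theta Ju\|^2&=1+O(\Lambda_*^{-1}),\\ \langle\Theta Ju,(\hat H-\lambda)\Theta Ju\rangle&=\frac{8\pi}{\Lambda_*}\Big\langle u,\sum_{i<l}\delta(\Omega_i,\Omega_l)\,u\Big\rangle+O(\Lambda_*^{-2}).\end{aligned} \tag{S27}$$

### S6.3 Counting the levels

Take normalized eigenvectors $\Psi_N$ of $\hat H$, with $N\to\infty$, whose eigenvalues tend to a finite limit $E$. By (S23) and Rellich compactness, a subsequence of $\Theta^\dagger\Psi_N$ converges in $L^2$ to a unit vector $f$.

Since $Ju\to u$, Eq. (S26) gives $(E-\lambda)\langle f,u\rangle=0$ for every eigenfunction $u$ of $\mathcal L$. Thus $\mathcal Lf=Ef$. By (S23), orthonormal families have orthonormal limits. Bounded levels therefore accumulate only on the spectrum of $\mathcal L$, with at most its multiplicities.

The eigenvalues of $\mathcal L$ are even integers. Let $\mathcal P$ be the spectral projector for $|\hat H-\lambda|<1$. For large $N$, its rank is at most $m$. On its complement $|\hat H-\lambda|\ge c(1+\hat H)$, so (S26) implies

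$$\|(1-\mathcal P)\Theta Ju\|_*^2\le C\,\frac{\ln\Lambda_*}{\Lambda_*^2}.$$

By (S27), the map $u\mapsto\mathcal P\Theta Ju$ preserves norms up to $O(\Lambda_*^{-1})$. The rank of $\mathcal P$ is therefore exactly $m$. Under this map, the quadratic form of $\hat H-\lambda$ becomes

$$\frac{8\pi}{\Lambda_*}\sum_{i<l}\delta(\Omega_i,\Omega_l)+O\Big(\frac{\ln\Lambda_*}{\Lambda_*^2}\Big).$$

The min–max principle and $\Lambda_*=\ln N-4\ln\ln N$ now give (9).

Finally, the definition of $\Theta$ gives the exact relation $\Theta^\dagger b(x)=a(x)\Theta^\dagger$, where $a(x)$ is the canonical annihilation operator on symmetric functions. A normalized mode $b_{LM}$ has norm at most $\sqrt k$. For states $\Psi,\Psi'$ with $k$ and $k-1$ magnons and bounded $\|\cdot\|_*$, the last bound in (S23) therefore yields

$$\langle\Psi',b_{LM}\Psi\rangle=\langle\Theta^\dagger\Psi',a_{LM}\,\Theta^\dagger\Psi\rangle+o(1).$$

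(For one magnon, that bound follows from $1-\Theta\Theta^\dagger=K$.) This identifies $n^+$ with the Schrödinger field.
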